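\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}

\begin{document}
\title[Permutation invariants of $(-1)$-skew polynomial rings]
{Permutation invariants of $(-1)$-skew polynomial rings:\\
a short proof of the complete intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Fix a field $k$ of characteristic zero, and write
$A=k_{-1}[x_1,\ldots,x_n]$ for the algebra with generators $x_i$ of
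degree one and relations
\begin{equation}
\label{E0.0.1}\tag{E0.0.1}
x_ix_j+x_jx_i=0 \qquad (i\neq j).
\end{equation}
The symmetric group $\Sym_n$ acts on $A$ by permuting the generators.

For a finite group acting linearly on a commutative polynomial ring,
Kac-Watanabe \cite{KW} and Gordeev \cite{Go} proved that the fixed
subring can be a complete intersection only if the group is generated
by bireflections. Kirkman, Kuzmanovich and Zhang extended both notions
to noncommutative algebras \cite{KKZ1}, and found that for permutations
of $A$ the converse is true \cite[Theorems 3.12, 4.15 and 5.4]{KKZ2}:
\emph{if $G\subset\Sym_n$ is generated by quasi-bireflections, then
$A^G$ is a classical complete intersection.} Their argument, which
builds on the thesis of Atkins \cite{CA}, is the only earlier proof
known to us. The purpose of this note is to give a simpler one
[Theorem \ref{thm4.2}].

There are two steps. First, setting $x_n=0$ gives bases for the
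invariants of $\Sym_n$ and of the alternating group $\Alt_n$ in a single
induction [Theorem \ref{thm2.2}]. These bases show that $A^G$ is free
over a skew polynomial ring $D$ on the squarefree products of certain
invariants $u_1,\ldots,u_m$. Second, we adjoin anticommuting variables
$z_1,\ldots,z_m$ and take the subalgebra $R$ generated by $D$ and the
sums $u_j+z_j$. Then $R$ is Artin-Schelter regular, the $z_j^2$ form a
central regular sequence in $R$, and the factor ring is $A^G$
[Proposition \ref{pro3.1}]. Because $R$ is found inside a ring that is
already at hand, no derivation has to be checked against defining
relations. The two proofs compare as follows.

\medskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.7cm}|p{4.7cm}|p{3.7cm}|}\hline
Task & In \cite{KKZ2} & Here\\ \hline
Finding all invariants & Orbit sums and leading term algorithms for each
of $\Sym_n$, $\Alt_n$ & Set $x_n=0$\\ \hline
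Constructing $R$ & Derivations defined and checked for each of
$\Sym_n$, $\Alt_n$ & Replace $u_j$ by $u_j+z_j$\\ \hline
Finding all relations & Generating functions for two classes of
partitions & Set $z_j=0$\\ \hline
Several orbits & Twisted tensor products of the presentations &
The same construction\\ \hline
\end{tabular}
\end{center}
\medskip

The last section is not needed for the main theorem. There we use the
same construction to show that the $cci^+$-number of $A^{\Alt_n}$ is
$\lfloor n/2\rfloor$ for $n\geq 3$ [Theorem \ref{thm5.2}]; in
\cite{KKZ2} this number is determined to within one.

Several ingredients are borrowed. The invariants $\rho_j,S_j,v,w$ used
below, relations of the kind listed in Lemma \ref{lem2.1}, the
reduction to products of symmetric and alternating groups, and the plan
of factoring an iterated Ore extension by relations on squares all come
from \cite{CA,KKZ2}. The induction imitates a textbook proof of the
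fundamental theorem on symmetric polynomials \cite[IV, \S 6]{La}. The
basis it gives for $\Sym_n$ is the analogue of Solomon's basis of
invariant differential forms \cite{So}; see \cite[Remark 6.2]{KKZ2} for
the link between the two settings, and \cite{Sw} for alternating forms.
The sums $u_j+z_j$ are suggested by the Clifford algebra of an
orthogonal sum and by the usual change of variable that removes an
inner derivation from an Ore extension. The proof of the main theorem
quotes only the commutative theorem on symmetric polynomials and the
standard Lemma \ref{lem1.2}.

\section{Definitions and standard facts}
\label{sec1}

All graded algebras $B=k\oplus B_1\oplus B_2\oplus\cdots$ will be
connected, and $H_B(t)=\sum_i(\dim B_i)t^i$ denotes the Hilbert series.
We follow the terminology of \cite{KKZ1,KKZ2}.

\begin{definition}
\label{def1.1}
\begin{enumerate}
\item
A graded algebra $R$ is \emph{Artin-Schelter regular} (\emph{AS
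regular}) if it has finite Gelfand-Kirillov dimension and finite global
dimension $d$, and if, on either side, $\Ext^i_R(k,R)$ is
one-dimensional for $i=d$ and zero otherwise.
\item
A graded algebra is a \emph{classical complete intersection}
(\emph{cci}) if it is isomorphic to $R/(\Omega_1,\ldots,\Omega_m)$, with
$R$ noetherian AS regular and $\Omega_1,\ldots,\Omega_m$ a regular
sequence of normal homogeneous elements of positive degree.
\item
A graded automorphism $g$ of $A$ is a \emph{quasi-bireflection} if the
series $\Tr_A(g,t)=\sum_i\tr(g|_{A_i})t^i$ has the form
$1/((1-t)^{n-2}q(t))$ with $q(1)\neq0$.
\end{enumerate}
\end{definition}

By an \emph{iterated Ore extension} we always mean a graded algebra
$$R=k[Y_1][Y_2;\tau_2,\delta_2]\cdots[Y_d;\tau_d,\delta_d]$$
in which the $Y_i$ are homogeneous of positive degree and the $\tau_i$
are graded automorphisms. Thus $H_R(t)=\prod_i(1-t^{\deg Y_i})^{-1}$.

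\begin{lemma}
\label{lem1.2}
An iterated Ore extension is noetherian and AS regular.
\end{lemma}

For the noetherian property see \cite[Theorem 1.2.9]{MR}, and for the
homological conditions see \cite[Theorem 0.2 and Lemma 1.3]{LWW}. The
formula for $H_R(t)$ shows that the Gelfand-Kirillov dimension is finite.

\begin{lemma}[{cf. \cite[Lemma 1.7]{KKZ2}}]
\label{lem1.3}
A permutation is a quasi-bireflection of $A$ if and only if it is a
$2$-cycle or a $3$-cycle.
\end{lemma}

\begin{proof}
A permutation $g$ permutes the monomials up to sign. Those that it
preserves up to sign are the products of powers of the elements
$\prod_{i\in c}x_i$, where $c$ runs over the cycles of $g$, fixed points
included. Since $g$ multiplies $\prod_{i\in c}x_i$ by $(-1)^{|c|-1}$,
$$\Tr_A(g,t)=\prod_c\frac{1}{1+(-t)^{|c|}}.$$
The order of the pole at $t=1$ is the number of cycles of odd length.
This number is $n-2$ exactly for $2$-cycles and $3$-cycles.
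\end{proof}

\section{Invariants under $\Sym_n$ and $\Alt_n$}
\label{sec2}

The squares $y_i=x_i^2$ generate a central polynomial subalgebra of the
domain $A$. Let $\rho_j$ be the $j$th elementary symmetric polynomial
in the $y_i$, and put
$$C=k[y_1,\ldots,y_n]^{\Sym_n}=k[\rho_1,\ldots,\rho_n],\qquad
S_j=\sum_{i=1}^n\frac{\partial\rho_j}{\partial y_i}\,x_i
\quad(1\leq j\leq n).$$
Each $S_j$ is $\Sym_n$-invariant of degree $2j-1$.

For $n\geq2$ we have $A^{\Alt_n}=A^+\oplus A^-$, where
$A^+=A^{\Sym_n}$ and $A^-$ is the subspace on which $\Sym_n$ acts by
the sign character. After inverting the central elements $y_i$, we can
define
$$w=x_1\cdots x_n,\qquad \eta=x_1^{-1}+\cdots+x_n^{-1},\qquad v=w\eta.$$
Then $v\in A$. As $w\in A^-$ and $\eta$ is symmetric, $v\in A^-$.

\begin{lemma}
\label{lem2.1}
The following hold, with $n\geq 2$ in parts {\rm(2)} and {\rm(3)}.
\begin{enumerate}
\item
$S_iS_j+S_jS_i\in C$ for all $i,j$. In particular $S_j^2\in C$.
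\item
$w^2=\pm\rho_n$, $\;v^2=\pm\rho_{n-1}$, and $wv=\pm vw=\pm S_n$.
\item
$S_jw=(-1)^{n-1}wS_j$ and $S_jv-(-1)^nvS_j\in Cw$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\sum a_ix_i$ and $b=\sum b_ix_i$, where the coefficients are
Laurent polynomials in $y_1,\ldots,y_n$. By \eqref{E0.0.1},
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
ab+ba=2\sum_i a_ib_iy_i,\qquad aw=(-1)^{n-1}wa.
\end{equation}
This applies to the $S_j$ and to $\eta=\sum y_i^{-1}x_i$, and gives (1).
For (2), we have $w^2=\pm\rho_n$ and $\eta w=\pm w\eta$, so
$v^2=\pm\rho_n\sum y_i^{-1}=\pm\rho_{n-1}$ and
$wv=\pm vw=\pm\rho_n\eta=\pm S_n$. For (3),
\begin{equation}
\label{E2.1.2}\tag{E2.1.2}
S_jv-(-1)^nvS_j=(-1)^{n-1}w(S_j\eta+\eta S_j)
=(-1)^{n-1}\,2w\sum_i\frac{\partial\rho_j}{\partial y_i},
\end{equation}
and the last sum is symmetric.
\end{proof}

\begin{theorem}
\label{thm2.2}
Let $a,b,a_i$ range over the nonnegative integers and $e_i$ over
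$\{0,1\}$.
\begin{enumerate}
\item
For $n\geq1$, the products
$\rho_1^{a_1}\cdots\rho_n^{a_n}\,S_n^{e_n}\cdots S_1^{e_1}$
form a basis of $A^{\Sym_n}$.
\item
For $n\geq2$, the products
$w^av^b\rho_1^{a_1}\cdots\rho_{n-2}^{a_{n-2}}\,
S_{n-1}^{e_{n-1}}\cdots S_1^{e_1}$
form a basis of $A^{\Alt_n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n=1$ we have $\rho_1=x_1^2$ and $S_1=x_1$, so (1) holds. Let
$n\geq2$, and assume (1) for $\bar A=k_{-1}[x_1,\ldots,x_{n-1}]$. Write
$f\mapsto\bar f$ for the homomorphism $A\to\bar A$ that sets $x_n=0$.
For $j<n$ it sends $\rho_j$ and $S_j$ to the elements of $\bar A$ with
the same names. Hence the products in (1) with $a_n=e_n=0$ are
linearly independent, and their span $E\subset A^+$ maps isomorphically
onto $\bar A^{\Sym_{n-1}}$. We claim that
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
A^+=E\oplus wA^-,\qquad A^-=vE\oplus wA^+.
\end{equation}

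If $f\in A^\pm$ and $\bar f=0$, then every monomial of $f$ contains
$x_n$, and so, by symmetry, contains every $x_i$. Thus $f=wh$, and
$h\in A^\mp$ because $A$ is a domain. So the kernel of $f\mapsto\bar f$
on $A^\pm$ is $wA^\mp$. The image of $A^+$ lies in
$\bar A^{\Sym_{n-1}}$, and the first equality follows.

Now let $f\in A^-$. For $i<n$, a monomial containing neither $x_i$ nor
$x_n$ is fixed by the transposition $(i,n)$, so it does not occur in
$f$. Therefore $\bar f=x_1\cdots x_{n-1}h=\bar vh$ for some
$h\in\bar A$. Since $\Sym_{n-1}$ acts on both $\bar f$ and $\bar v$ by
the sign character, it fixes $h$. Hence $vE$ maps isomorphically onto
the image of $A^-$, which gives the second equality.

Substituting the second equality into the first, and then adding the
two, we get by Lemma \ref{lem2.1}(2)
$$A^{\Sym_n}=(E\oplus S_nE)\oplus\rho_nA^{\Sym_n},\qquad
A^{\Alt_n}=(E\oplus vE)\oplus wA^{\Alt_n}.$$
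By induction on degree,
$A^{\Sym_n}=\bigoplus_{a}\rho_n^a(E\oplus S_nE)$ and
$A^{\Alt_n}=\bigoplus_{a}w^a(E\oplus vE)$. The first of these is (1).
The second is (2), because $\rho_{n-1}=\pm v^2$.
\end{proof}

\section{Constructing the AS regular algebra}
\label{sec3}

The next result turns a basis of the above shape into a presentation.
We abbreviate an ordered product $u_1^{e_1}\cdots u_m^{e_m}$ to $u^e$.

\begin{proposition}
\label{pro3.1}
Let $B$ be a graded algebra and $D$ a graded subalgebra that is an
iterated Ore extension. Let $u_1,\ldots,u_m\in B$ be homogeneous of
positive degree, and let $\tau_1,\ldots,\tau_m$ be commuting graded
automorphisms of $B$ with $\tau_j^2=1$. Suppose that, for all $i,j$,
\begin{enumerate}
\item[(i)]
the $u^e$ with $e\in\{0,1\}^m$ form a basis of $B$ as a left $D$-module,
\item[(ii)]
$u_iu_j+u_ju_i$ lies in $D$ and is central in $B$, and
\item[(iii)]
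$\tau_j(u_i)=-u_i$, $\;\tau_j(D)=D$, and $u_jd-\tau_j(d)u_j\in D$ for
all $d\in D$.
\end{enumerate}
Then $B\cong R/(\Omega_1,\ldots,\Omega_m)$, where $R$ is an iterated Ore
extension and the $\Omega_j$ form a central regular sequence with
$\deg\Omega_j=2\deg u_j$. In particular, $B$ is a cci.
\end{proposition}

\begin{proof}
Let $T_0=B$ and $T_j=T_{j-1}[z_j;\tau_j]$ with $\deg z_j=\deg u_j$. Here
$\tau_j$ is extended to $T_{j-1}$ by $\tau_j(z_i)=-z_i$, which is
possible because the $\tau_i$ commute. In $T=T_m$, each $z_j$
anticommutes with every $u_i$ and with every other $z_i$, and the
elements $z_j^2$ and $u_j^2$ are central. Put
$$U_j=u_j+z_j,$$
let $R_j\subset T_j$ be the subalgebra generated by $D$ and
$U_1,\ldots,U_j$, and let $R=R_m$.

The powers of $U_j$ form a basis of $T_j$ as a left $T_{j-1}$-module,
so $T_j=T_{j-1}[U_j;\tau_j,\delta_j]$, where $\delta_j$ is the inner
$\tau_j$-derivation $f\mapsto u_jf-\tau_j(f)u_j$. Both $\tau_j$ and
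$\delta_j$ preserve $D$ by (iii), and for $i<j$
$$\tau_j(U_i)=-U_i,\qquad \delta_j(U_i)=u_ju_i+u_iu_j\in D.$$
So both maps restrict to $R_{j-1}$, and
$R_j=R_{j-1}[U_j;\tau_j,\delta_j]$. Thus $R$ is an iterated Ore
extension.

Let $\Omega_j=z_j^2=U_j^2-u_j^2$, which is a central element of $R$.
Since $U_j^2=\Omega_j+u_j^2$ and $u_j^2\in D$ is central, the products
$\Omega^aU^e$, for $a\in\mathbb{N}^m$ and $e\in\{0,1\}^m$, span $R$ as a
left $D$-module. Their terms of lowest total degree in the $z_j$ are
the $u^ez^{2a}$, which are left independent over $D$ by (i). Therefore
$$R=\bigoplus_{a,e}D\,\Omega^aU^e.$$
Hence $R$ is free over the central polynomial ring
$k[\Omega_1,\ldots,\Omega_m]$, so the $\Omega_j$ form a regular sequence,
and $R/(\Omega_1,\ldots,\Omega_m)$ has $D$-basis $\{U^e\}$. The
homomorphism $T\to B$ that sets every $z_j=0$ kills the $\Omega_j$,
fixes $D$ and sends $U^e$ to $u^e$. By (i) it induces an isomorphism
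$R/(\Omega_1,\ldots,\Omega_m)\to B$. The last assertion follows from
Lemma \ref{lem1.2}.
\end{proof}

\section{The converse of the Kac-Watanabe-Gordeev Theorem}
\label{sec4}

We need a classical fact about permutation groups, essentially due to
Jordan; see also \cite[Proposition 5.1]{KKZ2}. Write $\Sym_X$ and
$\Alt_X$ for the symmetric and alternating groups on a set $X$.

\begin{lemma}
\label{lem4.1}
If $G\subset\Sym_n$ is generated by $2$-cycles and $3$-cycles, then
$G=\prod_XG_X$, where $X$ runs over the orbits of $G$ and each $G_X$ is
either $\Sym_X$, or $\Alt_X$ with $|X|\geq3$.
\end{lemma}

\begin{proof}
Each generator moves points of only one orbit, so $G=\prod_XG_X$ with
$G_X$ transitive on $X$ and generated by $2$-cycles and $3$-cycles. It
suffices to show that $\Alt_X\subset G_X$ when $|X|\geq3$. In that case
$G_X$ contains a $3$-cycle, either as a generator or as the product of
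two overlapping transpositions. So there is a maximal subset
$Y\subset X$ with $|Y|\geq3$ and $\Alt_Y\subset G_X$.

If $Y\neq X$, then $gY\neq Y$ for some generator $g$ of $G_X$. The
disjoint sets $gY\setminus Y$ and $Y\setminus gY$ have equal size and
consist of points moved by $g$, so each is a single point. The group
generated by $\Alt_Y$ and $\Alt_{gY}=g\Alt_Yg^{-1}$ is transitive on
$Y\cup gY$ and has a point stabilizer containing $\Alt_Y$. Its order is
thus at least $(|Y|+1)!/2$, so it is $\Alt_{Y\cup gY}$. This
contradicts the maximality of $Y$.
\end{proof}

\begin{theorem}[Kirkman-Kuzmanovich-Zhang]
\label{thm4.2}
Let $G\subset\Sym_n$ be generated by quasi-bireflections of $A$; for
example, $G=\Sym_n$ or $G=\Alt_n$. Then $A^G$ is a cci. More precisely,
it is the factor of an iterated Ore extension by a central regular
sequence of at most $n$ elements of positive even degree.
\end{theorem}

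\begin{proof}
By Lemmas \ref{lem1.3} and \ref{lem4.1}, $G=\prod_XG_X$. Let $\xi$ be
the automorphism of $A$ that negates every $x_i$. For an orbit $X$ of
size $r$, apply Section \ref{sec2} to $A_X=k_{-1}[x_i\mid i\in X]$ and
make the following choices, where $s_X$ is a transposition in $\Sym_X$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$G_X$ & elements $d$ & elements $u$ & $\tau_X$\\ \hline
$\Sym_X$ & $\rho_1,\ldots,\rho_r$ & $S_r,\ldots,S_1$ & $\xi$\\ \hline
$\Alt_X$ & $w,v,\rho_1,\ldots,\rho_{r-2}$ & $S_{r-1},\ldots,S_1$ &
$\xi s_X$\\ \hline
\end{tabular}
\end{center}
Joining the lists for all orbits gives elements $d_1,\ldots,d_n$ and
$u_1,\ldots,u_m$ of $B=A^G$, with $m\leq n$. Let $\tau_j=\tau_X$ when
$u_j$ comes from $X$. The $\tau_X$ are commuting involutions that
normalize $G$, so they act on $B$. Let $D$ be the subalgebra generated
by the $d_i$. We verify the hypotheses of Proposition \ref{pro3.1},
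using that
\begin{equation}
\label{E4.2.1}\tag{E4.2.1}
ab=(-1)^{\deg a\,\deg b}\,ba
\end{equation}
for homogeneous $a\in A_X$ and $b\in A_{X'}$ with $X\neq X'$.

(i) Multiplication $\bigotimes_XA_X\to A$ is a $G$-equivariant linear
isomorphism, so it identifies $\bigotimes_XA_X^{G_X}$ with $B$. By
Theorem \ref{thm2.2} and \eqref{E4.2.1}, the products $d^au^e$, for
$a\in\mathbb{N}^n$ and $e\in\{0,1\}^m$, form a basis of $B$. The $d_i$
commute up to sign, by Lemma \ref{lem2.1}(2) and \eqref{E4.2.1}. So $D$
is a skew polynomial ring in the $d_i$, hence an iterated Ore
extension, and (i) holds.

(ii) By Lemma \ref{lem2.1}(2), $D$ contains all of
$\rho_1,\ldots,\rho_r$ for every orbit. Now use Lemma \ref{lem2.1}(1)
and \eqref{E4.2.1}.

(iii) Each $u_i$ has odd degree and is fixed by every $s_X$, so
$\tau_X(u_i)=-u_i$. Also $\tau_X(d_i)=\pm d_i$. Let $u_j$ come from $X$.
The map $d\mapsto u_jd-\tau_X(d)u_j$ is a $\tau_X$-derivation, so it is
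enough to see that it sends each $d_i$ into $D$. It kills the $\rho$'s
and, by \eqref{E4.2.1}, the $d_i$ from other orbits. If $G_X=\Alt_X$,
there remain $w$ and $v$. For these $\tau_X(w)=(-1)^{r-1}w$ and
$\tau_X(v)=(-1)^rv$, and Lemma \ref{lem2.1}(3) applies.
\end{proof}

\begin{remark}
\label{rem4.3}
Characteristic zero was used only in Lemma \ref{lem1.3}. For groups
generated by $2$-cycles and $3$-cycles, the proof works whenever
$\operatorname{char}k\neq2$, even if the characteristic divides $|G|$.
\end{remark}

\section{Generators and the number of relations}
\label{sec5}

The generators found in \cite{CA} and the Hilbert series found in
\cite{KKZ2} can now be read off.

\begin{corollary}
\label{cor5.1}
The algebra $A^{\Sym_n}$ is generated by $S_1,\ldots,S_n$, and for
$n\geq2$ the algebra $A^{\Alt_n}$ is generated by
$S_1,\ldots,S_{n-1},v$. Their Hilbert series are, respectively,
$$\prod_{j=1}^n\frac{1+t^{2j-1}}{1-t^{2j}}\qquad\text{and}\qquad
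\frac{1+t^{n-1}}{1-t^n}\,\prod_{j=1}^{n-1}\frac{1+t^{2j-1}}{1-t^{2j}}.$$
\end{corollary}

\begin{proof}
Euler's identity and \eqref{E2.1.1} give $S_1S_j+S_jS_1=2j\rho_j$, and
\eqref{E2.1.2} gives $S_1v-(-1)^nvS_1=\pm2nw$. Now apply Theorem
\ref{thm2.2}.
\end{proof}

Following \cite[Definition 3.13]{KKZ2}, let $cci^+(B)$ be the least $m$
in a presentation of $B$ as in Definition \ref{def1.1}(2), when $R$ is
required to have a Hilbert series of the form
$\prod_i(1-t^{a_i})^{-1}$. For $\Sym_n$ the next result is
\cite[Theorem 3.14]{KKZ2}. For $\Alt_n$, the proof of
\cite[Theorem 4.16]{KKZ2} leaves the two possibilities
$\lfloor n/2\rfloor$ and $\lfloor n/2\rfloor+1$.

\begin{theorem}
\label{thm5.2}
Let $B=A^{\Sym_n}$, or let $B=A^{\Alt_n}$ with $n\geq3$. Then
$cci^+(B)=\lfloor n/2\rfloor$.
\end{theorem}

\begin{proof}
Keep the notation of the proof of Theorem \ref{thm4.2}. Let
$(\ell,m)=(n,n)$ for $\Sym_n$ and $(\ell,m)=(n-2,n-1)$ for $\Alt_n$.
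Put $q=\lceil\ell/2\rceil$, so that $m-q=\lfloor n/2\rfloor$, and let
$D'$ be generated by $D$ and $S_1,\ldots,S_q$. By Lemma
\ref{lem2.1}(1), reordering a squarefree product of the $S_j$ changes
it only by a sign and a $C$-linear combination of shorter subproducts.
It follows from (i)--(iii) for $D$ that the squarefree products of
$S_1,\ldots,S_q$ form a left $D$-basis of $D'$, and that (i)--(iii)
also hold for $D'$ and $S_{q+1},\ldots,S_m$.

We claim that $D'$ is an iterated Ore extension in the variables
$$\rho_2,\rho_4,\ldots,\rho_{2\lfloor\ell/2\rfloor},\quad
S_1,\ldots,S_q,\quad\text{followed by $w,v$ in the case of }\Alt_n.$$
With $\rho_0=1$ we have
$\partial\rho_j/\partial y_i=\sum_{s=0}^{j-1}(-y_i)^s\rho_{j-1-s}$. So
for $j\leq q$, \eqref{E2.1.1} and Newton's identities give
$$S_j^2\equiv\sum_iy_i^{2j-1}\equiv(2j-1)\rho_{2j-1}$$
modulo the subspace $k[\rho_1,\ldots,\rho_{2j-2}]$. By induction on
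$j$, the algebra generated by the variables preceding $S_j$ contains
$k[\rho_1,\ldots,\rho_{2j-2}]$. For degree reasons, it therefore
contains $S_iS_j+S_jS_i$ for $i<j$, as well as the coefficient of $w$
in \eqref{E2.1.2}. Now let $(Y,\sigma)$ be one of $(S_j,\xi)$,
$(w,\xi^{n-1})$ and $(v,\xi^ns_X)$. By Lemma \ref{lem2.1} and
\eqref{E2.1.1}, the algebra generated by the variables preceding $Y$
is stable under $\sigma$ and under $f\mapsto Yf-\sigma(f)Y$. Hence the
ordered monomials in the variables span $D'$. Their generating
function is $H_D(t)\prod_{j\leq q}(1+t^{2j-1})=H_{D'}(t)$, so they form
a basis. This proves the claim.

Proposition \ref{pro3.1} now gives a presentation of $B$ with
$\lfloor n/2\rfloor$ relations, and
$$H_B(t)=\prod_{j=q+1}^m(1-t^{4j-2})\Big/\prod_Y(1-t^{\deg Y}),$$
where $Y$ runs over the variables of $R$. Apart from $w$ and $v$, each
variable has degree odd or divisible by $4$. In the case of $\Alt_n$ we
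have $4j-2\geq2n-2>n$ for $j>q$. So no exponent occurs in both the
numerator and the denominator. The polynomials $1-t^a$ are
multiplicatively independent, and hence any expression of $H_B(t)$ as a
quotient of products of them has at least $\lfloor n/2\rfloor$ factors
in the numerator. Thus $cci^+(B)\geq\lfloor n/2\rfloor$.
\end{proof}

\end{document}
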